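\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global shock driven by a fast piston without symmetry}
\author{Claude}
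\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact body $K_t\subset\R^n$, $n\ge2$, starts to expand at $t=0$ into a polytropic gas at rest. We prove that, if it moves fast enough, the unsteady potential flow equation has a solution for all $t>0$ that consists of one shock and a classical flow between the shock and the body. No symmetry, convexity or smallness is imposed on the initial shape or on the motion over bounded time intervals. We assume that $K_t/t$ converges to a convex body $K$ of positive mean curvature that satisfies an explicit subsonicity inequality. We locate the shock to leading order, uniformly in time, and prove that the flow converges to a self-similar shock solution for the pointed piston $tK$.
\end{abstract}

\keywords{piston problem, multidimensional shock, potential flow, free boundary problem, high Mach number, self-similar solution}

\maketitle

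\section{Piston problem and its motivation}

Fix $\gamma>1$ and $n\ge2$, and write
\[
d=n-1,\qquad \hh(\rho)=\frac{\rho^{\gamma-1}}{\gamma-1},\qquad c(\rho)=\rho^{\frac{\gamma-1}2}.
\]
The density $\rho$ and the velocity potential $\varphi$ of an irrotational polytropic gas satisfy
\begin{equation}\label{pf}
\rho_t+\dv_x(\rho\nabla_x\varphi)=0,\qquad
\varphi_t+\tfrac12|\nabla_x\varphi|^2+\hh(\rho)=\hh(\eps).
\end{equation}
Here $(\rho,\varphi)=(\eps,0)$ is the undisturbed gas. By scaling, a piston $K_{Ut}$ in a gas of density $\rho_\infty$ is equivalent to the piston $K_t$ with $\eps=(U/c(\rho_\infty))^{-2/(\gamma-1)}$. Thus small $\eps$ means high Mach number.

\smallskip
\noindent\textbf{Problem I.} \emph{Given expanding bodies $K_t$, $t\ge0$, find an entropy solution of \eqref{pf} outside $K_t$, for all $t>0$, that starts from rest, satisfies the slip condition on $\p K_t$, and is classical apart from a single shock. Determine its behavior as $t\to\infty$.}
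\smallskip

The problem goes back to Taylor \cite{T}, who computed the self-similar flow around an expanding sphere; see also \cite{CF}. S.~Chen \cite{Ch} proved the existence of the radial self-similar potential flow and studied its perturbations locally in time. Global radial solutions were constructed in \cite{CCWW,CWZ} and, recently, in \cite{ZYZ}. Hu, Li and Zhang used a small ambient density to allow large changes of the piston speed in one dimension \cite{HLZ1}, and they treated an inverse problem in spherical symmetry \cite{HLZ2}.

The closest result is that of Li, Witt and Yin \cite{LWY}. For $n=2,3$ and $1<\gamma<3$, they solve \eqref{pf} globally for a pointed piston $|x|=t\,b(t,x/|x|)$, where $b$ is close to a large constant $b_0$. The permitted size of $b-b_0$ depends on $b_0$. We know of no global existence result for a shock with a classical flow behind it when the piston is far from round.

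\smallskip
\noindent\textbf{Motivation.} Bae and Xiang \cite{BX} constructed steady detached shocks past a blunt body that need not be close to a wedge. They solve the jump conditions at zero upstream density and perturb from there, so that all smallness comes from the Mach number and none from the shape. They then solve problems in cut-off domains, with weighted estimates independent of the cut-off.

We apply this idea to Problem I. The degenerate jump conditions in \cite[\S2.2]{BX} have two admissible branches. Bae and Xiang use the one on which the gas behind the shock is at rest. We use the other, on which the shock lies on the wall. The resulting thin layer is familiar from formal hypersonic theory \cite{Che}, and a steady planar version appears in \cite{HQ}.

Three difficulties arise when the layer is followed for infinite time.
\begin{itemize}
\item The limiting thickness solves a transport equation, and its second derivatives may grow without bound. We therefore build approximate solutions that vary on the intermediate scale $\sqrt\eps\,t$.
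\item The shock gives no strong damping to sound waves that run along the layer. We control them with a multiplier that follows the normal trajectories of the piston, and use the convexity of $K$.
\item Tangential derivatives do not commute well with the equation. We commute only with a time derivative and recover the other derivatives by ellipticity. This is where subsonicity is used.
\end{itemize}

Several tools are borrowed. The hodograph transformation is that of \cite[\S3.1]{LWY}, which follows \cite{MT}, written here in normal coordinates. A Taylor expansion at $t=0$ is also used in \cite{LWY}. We linearize with Alinhac's good unknown \cite{Al}. The transversal multiplier is of Rellich type. Commuting with an almost Killing timelike field and then using elliptic estimates is standard for wave equations; see \cite{DR}.

Section \ref{s2} states the main theorem, and Section \ref{s3} reduces it to a problem in a fixed domain. Approximate solutions are built in Section \ref{s4}. Section \ref{s5} treats linear problems whose data are cut off near $t=0$. In Section \ref{s6} we solve the nonlinear problem and remove the cut-off. Section \ref{s7} proves the convergence as $t\to\infty$.

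\section{Preliminaries and main theorem}\label{s2}

\subsection{Basic definitions}

Let $F\in C^\infty([0,\infty)\times\Sp;\R^n)$, and suppose that each $F(t,\cdot)$ is an embedding onto the boundary of a compact body $K_t$. Let $\nu$ be the outward unit normal and $V=F_t\cdot\nu$ the normal speed.

\begin{definition}\label{piston}
The piston is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[($P_1$)] $V>0$ on $[0,\infty)\times\Sp$.
\item[($P_2$)] There are an embedding $F_\infty$ and $\sigma\in(0,1]$ such that, for all $i$ and $\beta$,
\[
|(t\p_t)^i\p_y^\beta(F/t-F_\infty)|\le C_{i\beta}\,t^{-\sigma}\qquad(t\ge1).
\]
\item[($P_3$)] $F_\infty(\Sp)$ bounds a convex body $K$ of positive mean curvature, and
\begin{equation}\label{sub}
|\xi^\top|<\sqrt{\tfrac{\gamma-1}2}\;\xi\cdot\nu\quad\text{for }\xi\in\p K,
\qquad \xi^\top:=\xi-(\xi\cdot\nu)\nu .
\end{equation}
\end{itemize}
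\end{definition}

\begin{definition}\label{shock}
Let $H_\eps(t,y)>0$, and suppose that the layer
\[
\Omega=\{(t,F+\eps tr\nu):t>0,\ y\in\Sp,\ 0\le r\le H_\eps\}
\]
is embedded. A function $\varphi\in C^2(\Omega)$ with bounded first derivatives is a \emph{shock solution} if:
\begin{itemize}
\item[($S_1$)] \eqref{pf} holds in $\Omega$, and $\nabla_x\varphi\cdot\nu=V$ on $r=0$;
\item[($S_2$)] on the shock $r=H_\eps$ we have $\varphi=0$ and $(\rho-\eps)\varphi_t+\rho|\nabla_x\varphi|^2=0$;
\item[($S_3$)] on the shock, $\rho>\eps$, and the normal speed $V_{\sh}$ of the shock satisfies $V_{\sh}>c(\eps)$ and $0<V_{\sh}-|\nabla_x\varphi|<c(\rho)$.
\end{itemize}
\end{definition}

Extended by $(\eps,0)$ beyond the shock, $(\rho,\varphi)$ is a weak solution of \eqref{pf} that satisfies the entropy and Lax conditions. It starts from rest because the layer shrinks to $\p K_0$ as $t\to0$.

\subsection{Planar shocks at small ambient density}

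Set
\[
\rho_V=\hh^{-1}\big(\hh(\eps)+V^2/2\big),\qquad c_V=c(\rho_V).
\]
A plane piston of constant speed $V$ drives a shock of speed $V+\eps H^*$, where
\begin{equation}\label{planar}
(\rho-\eps)H^*=V,\qquad \hh(\rho)=\hh(\eps)+V^2/2+\eps VH^* .
\end{equation}
These equations are nondegenerate at $\eps=0$. Regard $\hh(\eps)\in[0,1]$ as an independent parameter. The implicit function theorem then gives a smooth solution $H^*=V/\rho_V+O(\eps)$, locally uniformly in $V>0$.

For a curved piston, $V$ on the right of the first equation will be replaced by the following quantity. Along a normal trajectory $\dot x=V\nu$ of the surfaces $\p K_t$, let $\mathfrak a(t)$ be the area element. Define
\begin{equation}\label{m}
m=\frac1{t\,\mathfrak a(t)}\int_0^tV\mathfrak a\,dt' .
\end{equation}
Thus $\eps tm$ is the mass swept up per unit area.

\subsection{The main theorem}

\begin{theorem}\label{main}
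Let $n\ge2$, $\gamma>1$ and $N\ge2$, and let the piston be admissible. There are $\eps_0,C>0$, depending only on $(n,\gamma,N,F)$, such that the following holds for $0<\eps<\eps_0$.
\begin{itemize}
\item[(a)] \emph{(Global existence)} There is a shock solution with $H_\eps\in C^N([0,\infty)\times\Sp)$ and $\varphi\in C^N(\Omega)$. For all $t>0$,
\begin{equation}\label{est}
|H_\eps-m/\rho_V|\le C\eps^{1/2},\qquad
|\rho-\rho_V|+|\nabla_x\varphi-V\nu|\le C\eps\quad\text{in }\Omega .
\end{equation}
\item[(b)] \emph{(Self-similar limit)} The pointed piston $tK$ has a shock solution of the form $t\varphi_\infty(x/t)$, with $H_\eps$ replaced by a function $H_{\eps,\infty}(y)$. As $t\to\infty$, $H_\eps(t,\cdot)\to H_{\eps,\infty}$ in $C^N$. The density and velocity, as functions of $(y,r/H_\eps)$, converge uniformly to those of this solution. Both convergences hold at a rate $O(t^{-\sigma'})$ for some $\sigma'>0$.
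\end{itemize}
\end{theorem}

\begin{remark}
(1) Let $K_0$ be any smooth convex body of positive Gauss curvature that moves with constant normal speed $1$. Then $K$ is the unit ball, and the piston is admissible for every $\gamma>1$. Conditions ($P_2$) and ($P_3$) do not restrict the motion on bounded time intervals, so $K_t$ may also be far from convex.

(2) The limit need not be round. A centered ellipsoid satisfies ($P_3$) exactly when the ratio of its extreme axes is less than $\sqrt{(\gamma-1)/2}+\sqrt{(\gamma+1)/2}$. This number is about $1.54$ for air. Inequality \eqref{sub} says that the limiting pseudo-velocity $V\nu-\xi$ is subsonic.

(3) We do not treat bodies $K$ that violate \eqref{sub}, or flows with vorticity, and we make no uniqueness claim. The theorem does not contain that of \cite{LWY}, which allows pointed pistons of slightly varying shape.
\end{remark}

\section{Hodograph formulation}\label{s3}

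\subsection{Geometry of the piston}

Put $\tau=\log t$ and $\theta=t/(1+t)$. The metric $g$, the area element $d\sigma$, the shape operator $S=\nabla\nu$ and the operators $\nabla,\dv,\Delta$ refer to the rescaled surface $t^{-1}\p K_t$, pulled back to $\Sp$. Let $X$ be the tangent field for which $D=\p_\tau+X$ satisfies $DF=tV\nu$. The first variation formulas give
\begin{equation}\label{var}
D\nu=-\nabla V,\qquad \cL_Dg=2(VS-I)g,\qquad \cL_D(t^dd\sigma)=V\tr S\;t^dd\sigma .
\end{equation}
Hence \eqref{m} is the solution, smooth up to $t=0$, of
\begin{equation}\label{tr}
(D+q)m=V,\qquad q:=1+V\tr S .
\end{equation}
The functions $V$ and $q$ are bounded and $\inf V>0$, so $\inf m>0$.

By ($P_2$), the objects $g,S,X,V$ converge with all derivatives at the rate $t^{-\sigma}$. In the limit,
\begin{equation}\label{lim}
V=\xi\cdot\nu,\qquad X=-\xi^\top,\qquad S\ge0,\qquad DV=-S(\xi^\top,\xi^\top)\le0 .
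\end{equation}
Since $c_V^2\ge(\gamma-1)V^2/2$, \eqref{sub} gives $|X|\le(1-\delta_0)c_V$ for some $\delta_0>0$ and all $t\ge t_0$, where $t_0\ge2$.

Choose $\chi(t)\in[0,1]$ equal to $1$ for $t\le t_0$ and to $0$ for large $t$. Composing $F$ with the flow of $\chi X$ replaces $X$ by $(1-\chi)X$ and preserves admissibility. So we may assume that
\begin{equation}\label{X}
X=0\ \text{ for }t\le2,\qquad |X|\le(1-\delta_0)c_V\ \text{ for all }t .
\end{equation}

\subsection{A problem in a fixed domain}

Write $x=F+\eps tr\nu$ and $\varphi=\eps t\Phi(\tau,y,r)$, and set
\[
B=(I+\eps rS)^{-1},\qquad j=\det(I+\eps rS).
\]
For bounded $r$ and small $\eps$ these are coordinates for all $t>0$, because $\p K_t$ has a tubular neighborhood of width comparable to $1+t$. By \eqref{var},
\[
t\p_t|_x=D-(V/\eps+r)\p_r+\eps r\,B\nabla V\cdot\nabla,\qquad
t\nabla_x=\eps^{-1}\nu\,\p_r+B\nabla .
\]
Bernoulli's law becomes
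\begin{multline}\label{bern}
\hh(\rho)=\hh(\eps)+\tfrac12V^2-\tfrac12(\Phi_r-V)^2+\eps(r\Phi_r-\Phi-D\Phi)\\
-\eps^2\big(rB\nabla V\cdot\nabla\Phi+\tfrac12|B\nabla\Phi|^2\big).
\end{multline}

We introduce an unknown $u(t,y,z)$ on $\mathcal C=[0,\infty)\times\Sp\times[0,1]$ by
\begin{equation}\label{hod}
r=zu,\qquad \Phi=V(z-1)u,\qquad J:=r_z=u+zu_z .
\end{equation}
The piston is $z=0$ and the shock is $z=1$. Let $Y$ be $D$ or a field tangent to $\Sp$. Differentiating $\Phi$ at fixed $r$, we obtain
\begin{equation}\label{dPhi}
\Phi_r=V-Vu_z/J,\qquad Y\Phi=(z-1)u\,YV-V(u/J)\,Yu .
\end{equation}

The mass equation says that the space-time field
\[
\mathbf Q=(\rho-\eps)\p_t+\rho\nabla_x\varphi\cdot\nabla_x
\]
is divergence free. The jump condition says that $\mathbf Q$ is tangent to the shock. Substitution gives $jJt\,\mathbf Q=A^0D+A'+A^z\p_z$, where
\begin{equation}\label{A}
\begin{split}
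A^0&=(\rho-\eps)jJ,\qquad A'=\eps jJB\big((\rho-\eps)r\nabla V+\rho B\nabla\Phi\big),\\
A^z&=j\Big(V-\frac{\rho Vu_z}{\eps J}-z(\rho-\eps)(u+Du)\Big)-\frac zJ\,A'\cdot\nabla u .
\end{split}
\end{equation}
Since $dt\,dx=\eps t^{n+1}jJ\,d\tau\,d\sigma\,dz$, we have $jJt\dv_{t,x}\mathbf Q=\cE(u)$. Here and below,
\[
\cE(u):=(D+q)A^0+\dv A'+\p_zA^z,\qquad \cB(u):=A^z|_{z=1}.
\]

\begin{problem}\label{fixed}
Find $u$ with $\cE(u)=0$ in $\mathcal C$, $\cB(u)=0$ on $z=1$, and $u_z=0$ on $z=0$.
\end{problem}

\begin{theorem}\label{mainu}
Under the assumptions of Theorem \ref{main}, the following holds for small $\eps$.
\begin{itemize}
\item[(a)] Problem \ref{fixed} has a solution $u\in C^{N+1}(\mathcal C)$ with
\[
|u-m/\rho_V|\le C\eps^{1/2},\qquad |Du|+|\nabla u|+\eps^{-1}|u_z|\le C .
\]
\item[(b)] There are $u_\infty(y,z)$ and $\sigma'>0$ such that the derivatives of $u-u_\infty$ in $(\tau,y,z)$ up to order $N$ are $O(t^{-\sigma'})$ as $t\to\infty$.
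\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{mainu}]
We have $J>0$, so \eqref{hod} defines $\varphi$ in the layer, with $H_\eps=u|_{z=1}$. Conditions ($S_1$) and ($S_2$) are restatements of Problem \ref{fixed}. The estimates \eqref{est} follow from \eqref{bern} and \eqref{dPhi}.

By ($S_2$), $V_{\sh}=\rho|\nabla_x\varphi|/(\rho-\eps)$. Hence $V_{\sh}=V+O(\eps)$ and $0<V_{\sh}-|\nabla_x\varphi|=O(\eps)$, which gives ($S_3$).

For fixed $\eps$, the operators $\cE$ and $\cB$ depend on $\tau$ only through $g,S,X,V$. So $u_\infty$ solves Problem \ref{fixed} for the piston $tF_\infty$, and (b) follows.
\end{proof}

\subsection{Linearization}

Let $\Omega_i$ be the rotation fields of $\Sp$. We call
\[
T=\eps\p_\tau,\qquad \eps\theta\Omega_i,\qquad \p_z
\]
the \emph{layer derivatives}, and write $\p$ for any of them. Their commutators are bounded combinations of layer derivatives. The first two kinds are equivalent to $\eps D$ and $\eps\nabla$. By \eqref{bern}--\eqref{A}, $\eps\cE$ is a quasilinear operator of second order in $\p$, and $\eps\cB$ is a function of $(u,\p u)$. Their coefficients are smooth, with bounds independent of $\eps$, when $u$ stays in a compact subset of $(0,\infty)$ and $\p u$ is small.

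Given $u$, define a contravariant tensor, a density and a function by
\[
G=(\eps t)^2\Big(\sum_i\p_{x_i}\otimes\p_{x_i}-c^{-2}(\p_t+\nabla_x\varphi\cdot\nabla_x)^{\otimes2}\Big),
\]
\[
\varpi=t^d\rho jJ\,d\tau\,d\sigma\,dz,\qquad \lambda=Vu/J .
\]
Write $\dv_\varpi$ for the divergence with respect to $\varpi$, and put
\begin{equation}\label{LB}
\begin{split}
L\psi&=t^{-1}\dv_\varpi\big(G\,d(t\psi)\big),\\
\fB\psi&=t^{-1}G(d(t\psi),dz)+\frac\eps{\rho jJ}\Big[(D+q)\Big(\frac{A^0\psi}{Vu}\Big)+\dv\Big(\frac{A'\psi}{Vu}\Big)\Big].
\end{split}
\end{equation}

\begin{lemma}\label{lin}
For a variation $w$ of $u$, let $\psi=\lambda w$ and $\varsigma=zw/J$. Then
\[
\eps\cE'(u)w=-\rho jJ\,L\psi+\eps\p_z(\varsigma\cE(u)),\qquad
\eps\cB'(u)w=-\rho jJ\,\fB\psi+\eps\varsigma\cE(u).
\]
If $u_z=0$ on $z=0$, then on that boundary $G(dz,\cdot)=J^{-2}\p_z$ and $\lambda_z=0$.
\end{lemma}

\begin{proof}
By \eqref{hod} and \eqref{dPhi}, the variation of $\varphi$ at fixed $(t,x)$ is
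\[
\eps t\big(V(z-1)w-\Phi_r\,zw\big)=-\eps t\psi .
\]
Bernoulli's law then shows that the variation of $\mathbf Q$ at fixed $(t,x)$ is $-\rho\eps^{-1}t^{-2}G\,d(t\psi)$.

A point with fixed $(t,y,z)$ is displaced by $\varsigma\p_z$. This adds to the variation of $(A^0,A',A^z)$ the Lie derivative of this vector density along $\varsigma\p_z$, which is
\[
\Big(\p_z(\varsigma A^0),\ \p_z(\varsigma A'),\ \varsigma\cE(u)-(D+q)(\varsigma A^0)-\dv(\varsigma A')\Big).
\]
Its contribution to $\cE$ is $\p_z(\varsigma\cE(u))$. On $z=1$ we have $\varsigma=\psi/(Vu)$. This proves both formulas.

On $z=0$, the slip condition says that $\p_t+\nabla_x\varphi\cdot\nabla_x$ annihilates $z$. Also $\eps t\nabla_xz=\nu/J$ and $J_z=2u_z$ there. The last assertion follows.
\end{proof}

\section{Approximate solutions}\label{s4}

\subsection{A scale of spaces}

A family $f=f_\eps\in C^\infty(\mathcal C)$ belongs to $\cS^a$ if both of the following hold.
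\begin{itemize}
\item[(i)] For $t\le2$, each derivative of $f$ in $(t,y,z)$ is $O(\eps^a)$.
\item[(ii)] For $t\ge1$, applying $k$ of the fields $\Omega_i$ and any number of the fields $D,\p_z$, in any order, gives a function that is $O(\eps^{a-k/2})$ uniformly in $t$.
\end{itemize}
A tensor on $\Sp$ belongs to $\cS^a$ if its coefficients with respect to the fields $\theta\Omega_i$ do. Set $\cS^\infty=\bigcap_a\cS^a$.

We have $\cS^a\cS^b\subset\cS^{a+b}$, and smooth functions of elements of $\cS^0$ lie in $\cS^0$. The operators $D$ and $\p_z$ preserve $\cS^a$, while $\nabla$ and $\p_\tau$ map it into $\cS^{a-1/2}$. The order of the fields in (ii) is immaterial, because $[D,\Omega_i]$ is tangential and has bounded derivatives. The symbol $\delta(\tau)$ denotes bounded functions that are independent of $\eps$ and tend to $0$ as $\tau\to+\infty$.

\begin{lemma}\label{me}
There are $\alpha\in(0,1)$ and a family $m_\eps(t,y)$, equal to $m$ for $t\le2$, such that, with $a_0=(1+\alpha)/2$,
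\[
m_\eps,\ \nabla m_\eps\in\cS^0,\qquad \nabla^2m_\eps\in\cS^{a_0-1},\qquad (D+q)m_\eps-V\in\cS^{a_0},
\]
\[
|m_\eps-m|\le C\eps^{a_0},\qquad |\p_\tau m_\eps|\le\delta(\tau)+C\eps^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
On $\p K$ we have $I-VS\le I$ and $\min q>1$. So there are $\Lambda>1$ and $\alpha\in(0,1)$ such that, for large $\tau$,
\[
I-VS\le\Lambda I,\qquad q\ge(1+\alpha)\Lambda .
\]
For $s\ge0$, let $e_s$ solve $(D+q)e_s=0$ with $e_s=V$ at $\tau=s$. Let $e$ solve the same equation with $e=m$ at $\tau=0$. Then $m=e+\int_0^\tau e_s\,ds$ for $\tau\ge0$.

By \eqref{var}, $\cL_Dg^{-1}\le2\Lambda g^{-1}$ for large $\tau$. Differentiating the equation therefore gives
\[
D|\nabla^ke_s|\le(k-1-\alpha)\Lambda|\nabla^ke_s|+C_k\sum_{i<k}|\nabla^ie_s| .
\]
A bounded time interval only affects the constants. Induction on $k$ yields
\begin{equation}\label{es}
|\nabla^ke_s(\tau)|\le C_k\exp\big((k-1-\alpha)\Lambda(\tau-s)\big),
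\end{equation}
and $e$ obeys the same bound with $s=0$. In particular, $m$ and $\nabla m$ are bounded.

Let $\ell=|\log\eps|/(2\Lambda)$, and let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $m_\eps=m$ for $\tau\le0$, and otherwise
\[
m_\eps=\chi(\tau-\ell)e+\int_0^\tau\chi(\tau-s-\ell)e_s\,ds .
\]
By \eqref{es}, $\nabla^km_\eps$ is $O(1)$ for $k\le1$ and $O(\eps^{a_0-k/2})$ for $k\ge2$. Also $\nabla^k(m-m_\eps)=O(\eps^{a_0-k/2})$ for $k\le1$.

The error $(D+q)m_\eps-V$ is given by the formula for $m_\eps$ with $\chi'$ in place of $\chi$. It therefore lies in $\cS^{a_0}$, by \eqref{es} and $De_s=-qe_s$. This equation for $m_\eps$ bounds its $D$-derivatives and gives $\p_\tau(m-m_\eps)=O(\eps^{\alpha/2})$. Finally,
\[
(D+q)\p_\tau m=\p_\tau V-(\p_\tau q)m-(\p_\tau X)\cdot\nabla m=O(t^{-\sigma}),
\]
so $\p_\tau m\to0$ uniformly.
\end{proof}

Fix a smooth $\chi_0(t)$ that equals $1$ near $0$ and vanishes for $t\ge1/2$. With $H^*$ from \eqref{planar}, set
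\[
H_0=m_\eps/\rho_V+\chi_0(t)\,\big(H^*-V/\rho_V\big)\big|_{t=0}.
\]
The last term is in $\cS^1$, and $H_0=H^*$ at $t=0$. Put $\chi_1(t)=1-\chi(2t-1)$, where $\chi$ is the cut-off above, taken with values in $[0,1]$. Thus $\chi_1=0$ for $t\le1/2$ and $\chi_1=1$ for $t\ge1$.

\begin{lemma}\label{par}
For $f(t,y)\in\cS^a$ there is $w(t,y)\in\cS^a$ with $w=f$ at $t=0$ and
\[
(D+q)w-\eps\chi_1VH_0\,\Delta w=f .
\]
\end{lemma}

\begin{proof}
For $t\le1/2$, take $w=(t\mathfrak a)^{-1}\int_0^tf\mathfrak a\,dt'$, and continue it by solving the equation forward in time. On $1/2\le t\le2$ the coefficients are smooth uniformly in $\eps$. The standard $H^k$ energy estimates hold there with constants independent of the size of $\eps\chi_1$. They give existence, by adding a vanishing viscosity, and they give (i). Time derivatives are read from the equation.

Since $q\ge1$ for large $\tau$, the maximum principle gives $|w|\le C\eps^a$ for all $t$. On a $\tau$-interval of length $\log 2$ contained in $\{t\ge1\}$, use coordinates that are transported by $D$, and dilate them by $\eps^{-1/2}$. The equation becomes uniformly parabolic. Its coefficients and $\eps^{-a}f$ have bounded derivatives of all orders. Interior Schauder estimates give (ii).
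\end{proof}

\subsection{Structure of the coefficients}

We call $u$ a \emph{profile} if $u=H^*$ at $t=0$ and
\[
u=H(t,y)+\eps\hat u,\qquad H-H_0\in\cS^{a_0},\qquad \hat u\in\cS^0,\qquad \hat u=\hat u_z=0\ \text{ on }z=0 .
\]
Since $a_0>1/2$, Lemma \ref{me} and \eqref{bern}--\eqref{A} show that every profile satisfies
\begin{equation}\label{prof}
\nabla H,\ \nabla u\in\cS^0,\qquad u_z,\ J-H,\ j-1,\ B-I,\ \rho-\rho_V,\ A'\in\cS^1 .
\end{equation}
In the coordinates $(\tau,y,z)$,
\[
\eps t\nabla_x=\nu J^{-1}\p_z+B\big(\eps\nabla-zJ^{-1}(\eps\nabla u)\p_z\big).
\]
Moreover, $\eps t(\p_t+\nabla_x\varphi\cdot\nabla_x)-\eps D$ is a combination of layer derivatives with coefficients in $\cS^1$. Hence, for the coefficients with respect to the layer derivatives,
\begin{equation}\label{G}
G-G_0\in\cS^1,\qquad G_0:=-c_V^{-2}(\eps D)^{\otimes2}+\eps^2g^{-1}+H^{-2}\p_z^{\otimes2}.
\end{equation}
Lemma \ref{me} and ($P_2$) now give
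\begin{equation}\label{kill}
|\cL_{\p_\tau}G|\le\delta(\tau)+C\eps^{\alpha/2}.
\end{equation}

For $v=t\psi$, write $v_0=\eps Dv$ and $v'=\eps\nabla v$. We have $A^0/(Vu)-\rho_V/V\in\cS^1$ and $\dv A'\in\cS^{1/2}$. So on $z=1$,
\begin{equation}\label{Bv}
t\fB\psi=G(dv,dz)+\frac{v_0+\eps\beta v}{VH}+O(\eps)|\p v|+O(\eps^{3/2})|v|,
\end{equation}
where $\beta=V\tr S+D\log(\rho_V/V)$.

\subsection{Removing the error to all orders}

\begin{proposition}\label{app}
For every integer $M\ge1$ there is a profile $\bar u$ with $\cE(\bar u),\cB(\bar u)\in\theta^M\cS^\infty$. The profiles obtained for different $M$ differ by elements of $\cS^\infty$.
\end{proposition}

\begin{proof}
\textbf{1.} \emph{The first approximation.} Define the mass defect
\[
\cM(u)=\int_0^1\big((D+q)A^0+\dv A'\big)\,dz-V .
\]
For a profile, $A^z=V$ on $z=0$. Hence $\cB=\int_0^1\cE\,dz-\cM$, and it suffices to make $\cE$ and $\cM$ small.

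For $u=H_0$, formula \eqref{A} gives $A^0-m_\eps\in\cS^1$ and $\dv A'+\eps\rho_VVH_0\Delta H_0\in\cS^1$. By Lemma \ref{me}, $\cM(H_0)\in\cS^{a_0}$. Also $\cE(H_0)\in\cS^0$. Both errors vanish at $t=0$, by \eqref{planar}. The corrections in Steps 2 and 3 then vanish at $t=0$, so this property persists.

\smallskip
\textbf{2.} \emph{Correction across the layer.} Let $u$ be a profile with $\cE(u)\in\cS^a$, $a\ge0$. Define $w\in\cS^a$ by
\[
(\rho_VV/H)\,w_{zz}=\cE(u),\qquad w=w_z=0\ \text{ on }z=0,
\]
and replace $u$ by $u+\eps w$. Denote increments by $[\,\cdot\,]$. From \eqref{bern}--\eqref{A} and \eqref{prof},
\[
[\rho]\in\cS^{a+2},\quad [A^0]\in\cS^{a+1},\quad [A']\in\cS^{a+3/2},\quad [A^z]+(\rho_VV/H)w_z\in\cS^{a+1}.
\]
So the new $\cE$ lies in $\cS^{a+1}$, and $[\cM]\in\cS^{a+1}$. Applied to $H_0$, this step produces a profile with $\cE,\cM\in\cS^{a_0}$.

\smallskip
\textbf{3.} \emph{Correction of the thickness.} Suppose that $\cE(u),\cM(u)\in\cS^a$ with $a\ge a_0$. Use Lemma \ref{par} to find $w(t,y)\in\cS^a$ with
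\[
(D+q-\eps\chi_1VH_0\Delta)(\rho_Vw)=-\cM(u),
\]
and replace $u$ by $u+w$. Since $a>1/2$, we have $\nabla w\in\cS^0$. The same formulas give $[A^z]\in\cS^a$ and
\[
[\rho],\qquad [A^0]-\rho_Vw,\qquad [A']+\eps\rho_VVH\nabla w\qquad\text{all in }\cS^{a+1}.
\]
Now $\nabla H\in\cS^0$, $H-H_0\in\cS^{a_0}$, and $\eps(1-\chi_1)\Delta w\in\cS^{a+1}$ by (i). Therefore
\[
\dv[A']+\eps\chi_1VH_0\Delta(\rho_Vw)\in\cS^{a+1/2}.
\]
Thus the new $\cM$ lies in $\cS^{a+1/2}$, while $\cE$ remains in $\cS^a$. One application of Step 2 then puts both errors in $\cS^{a+1/2}$.

\smallskip
\textbf{4.} \emph{Summation.} Repeat Step 3 indefinitely. Sum the corrections asymptotically, keeping the $i$-th one only for $\eps<\eps_i$, where $\eps_i\to0$ sufficiently fast. We obtain a profile whose errors $\cE,\cB$ lie in $\cS^\infty$ and vanish at $t=0$.

\smallskip
\textbf{5.} \emph{Expansion at $t=0$.} Suppose that the errors lie in $\theta^i\cS^\infty$, $i\ge1$. At $t=0$ we have $u=H^*$, $q=1$ and $\nabla=0$, and $t(\p_t+\nabla_x\varphi\cdot\nabla_x)=D-z\p_z$. Thus, for $\Psi(y,z)$ and modulo $O(t^{i+1})$,
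\begin{align*}
L(t^i\Psi)&=t^i(H^*)^{-2}\big(\Psi_{zz}+\eps^2R_1\Psi\big),\\
\fB(t^i\Psi)&=t^i(H^*)^{-2}\big(\Psi_z+\eps(i+1)(H^*/V)\Psi+\eps^2R_2\Psi\big).
\end{align*}
Here $R_1$ and $R_2$ are differential operators in $z$, of orders two and one, with uniformly smooth coefficients.

Impose $\Psi_z=0$ on $z=0$. Without $R_1$ and $R_2$, this two-point problem has an inverse of norm $O(\eps^{-1})$ from $C^k\times\R$ to $C^{k+2}$. By a Neumann series, so does the full problem. Each $y$-derivative costs at most a fixed power of $\eps$.

By Lemma \ref{lin}, we can therefore choose $\Psi\in\cS^\infty$ so that adding $\chi_0t^i\Psi/\lambda$ to $u$ removes the coefficient of $t^i$ from both errors. The nonlinear terms are $O(t^{2i})$. The new errors lie in $\theta^{i+1}\cS^\infty$, and finitely many such steps complete the proof.
\end{proof}

\section{Linearized problems in cut-off domains}\label{s5}

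From now on, $G,\varpi,\lambda,L,\fB$ are evaluated at $\bar u=H+\eps\hat u$. By the last assertion of Proposition \ref{app}, the bounds on these objects can be taken independent of $M$, once $\eps$ is small in terms of $M$.

Set $s=N+n+3$. We will choose, in this order, large numbers $\tau_1$ and $\mu_1$, a small number $\kappa$, the integer $M$, and finally $\eps_0$.

At fixed $\tau$, let $\|\cdot\|$ be the $L^2$ norm on $\Sp\times[0,1]$, with the round measure on $\Sp$. Let $|\cdot|_{\sh}$ be the $L^2$ norm on $z=1$. Let $\|f\|_k$ be the sum of the norms $\|\cdot\|$ of all layer derivatives of $f$ of order at most $k$, including those that contain $T$.

We allow perturbed operators $L_h=L+h\cdot\p^2$. Here $\p^2$ is the Hessian of the product connection on $\R\times\Sp\times[0,1]$, and $h$ is a symmetric contravariant tensor with
\begin{equation}\label{h}
|h|+|\p h|\le\eps^2,\qquad h(dz,\cdot)\parallel\p_z\ \text{ on }z=0 .
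\end{equation}

\subsection{The basic estimate}

Fix $\mu_2\in[2,n+1]$. Let $\mu(\tau)=\mu_1$ for $\tau<\tau_1$ and $\mu(\tau)=\mu_2$ for $\tau\ge\tau_1$. Put
\[
W=\exp\Big(-\int_0^\tau\mu\Big),\qquad \omega=Wt^2(1+t)^d,\qquad I(f)=\int_{-\infty}^{\tau_*}\omega f\,d\tau ,
\]
where $\tau_*\in\R$ is arbitrary. The weight $\omega$ behaves like $t^{2-\mu_1}$ as $t\to0$ and like $t^{n+1-\mu_2}$ as $t\to\infty$.

\begin{proposition}\label{basic}
There is $C_0\ge n+1$, depending only on $(n,\gamma,F)$, with the following property. Given $\tau_1,\mu_1\ge C_0$, there is $\kappa>0$ such that, for small $\eps$ and $h$ as in \eqref{h},
\begin{multline}\label{E}
I\big(\eps\mu\|\p\psi\|^2+\eps\kappa\|\psi\|^2+\kappa|\p\psi|_{\sh}^2\big)\\
\le C_0\,I\big(\|L_h\psi\|(\|\p\psi\|+\|\psi\|)\big)+\frac{C_0}{\eps\kappa}\,I\big(|\fB\psi|_{\sh}^2\big)
\end{multline}
for every $\psi\in C^2$ that vanishes for very negative $\tau$ and has $\psi_z=0$ on $z=0$.
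\end{proposition}

\begin{proof}
The constants in $O(\cdot)$ below do not depend on $\tau_1,\mu_1,\kappa,\eps$.

\smallskip
\textbf{1.} \emph{The identity.} Let $v=t\psi$. In this proof we write $G$ for $G+h$, so that
\[
\dv_\varpi(G\,dv)=tL_h\psi+O(\eps^2)(|\p v|+|v|).
\]
This change does not affect \eqref{Bv}. For any vector field $Z$ and function $a$,
\begin{equation}\label{id}
-\dv_\varpi(G\,dv)\,(Zv+av)=\dv_\varpi\mathcal J+\mathcal K,
\end{equation}
where
\begin{align*}
\mathcal J&=-(Zv+av)\,G\,dv+\tfrac12G(dv,dv)\,Z,\\
\mathcal K&=-\tfrac12(\cL_ZG)(dv,dv)+\big(a-\tfrac12\dv_\varpi Z\big)G(dv,dv)+v\,G(da,dv).
\end{align*}
We choose
\[
Z=W(\eps D+2\tilde\kappa z\p_z),\qquad a=W(\tilde\kappa+\eps a_1),
\]
with
\[
\tilde\kappa=\kappa\rho_V/V,\qquad a_1=\tfrac12\big(1+V\tr S+D\log(\rho_VH)\big).
\]

\smallskip
\textbf{2.} \emph{The interior.} By \eqref{var} and \eqref{prof},
\[
\dv_\varpi D=2a_1-1+O(\eps),\qquad \dv_\varpi(z\p_z)=1+O(\eps).
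\]
Furthermore, $\cL_{z\p_z}G_0=-2H^{-2}\p_z^{\otimes2}$ and
\[
-\tfrac12(\cL_DG_0)(dv,dv)=-(D\log c_V)\frac{v_0^2}{c_V^2}+VS(v',v')-|v'|^2+O(1)v_z^2 .
\]
By \eqref{G} and \eqref{h}, the Lie derivatives of $G-G_0$ along $D$ and $z\p_z$ are $O(\eps)$.

We also have $G(dW,dv)=\eps\mu W\big(v_0/c_V^2+O(\eps)|\p v|\big)$. So differentiating $W$ in the term $\eps WD$ contributes $\eps\mu W\big(\frac12G_0(dv,dv)+v_0^2/c_V^2\big)$, up to $O(\eps^2\mu)W|\p v|^2$. The layer derivatives of $\tilde\kappa$ are $O(\eps\kappa)$, and those of $a_1$ are $O(\eps)$. Collecting terms,
\begin{multline*}
\frac{\mathcal K}W=\frac{2\tilde\kappa}{H^2}v_z^2
+\eps\Big\{\frac{\mu-1}2\Big(|v'|^2+\frac{v_0^2}{c_V^2}\Big)+VS(v',v')-(D\log c_V)\frac{v_0^2}{c_V^2}\Big\}\\
+O(\eps\mu)v_z^2+O\big(\eps\mu(\kappa+\eps)\big)\big(|\p v|^2+|v||\p v|\big).
\end{multline*}

The expression in braces is at least $\frac\mu8(|v'|^2+v_0^2/c_V^2)$. For $\tau\ge\tau_1$ this follows from \eqref{lim} and $\mu\ge2$, since $D\log c_V$ is a positive multiple of $DV$. For $\tau<\tau_1$ it holds because $\mu_1$ is large. So if $\kappa$ is small and $\eps\mu_1\ll\kappa$, then, with a fixed $c_1>0$,
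\begin{equation}\label{K}
\mathcal K/W\ge c_1\big(\kappa v_z^2+\eps\mu|\p v|^2\big)-C\eps\mu\kappa^2v^2 .
\end{equation}

\smallskip
\textbf{3.} \emph{The lateral boundaries.} On $z=0$ we have $Zz=0$. We also have $G(dv,dz)=0$ there, by Lemma \ref{lin} and \eqref{h}. So there is no flux through the piston.

On $z=1$, put $b=t\fB\psi$. Since $v_z=H^2G(dv,dz)+O(\eps)|\p v|$, formula \eqref{Bv} gives
\begin{equation}\label{vz}
|v_z|\le C\big(|v_0|+\eps|v'|+\eps|v|+|b|\big).
\end{equation}
It also gives
\begin{multline*}
\frac{\mathcal J(dz)}W=\Big(\frac1{VH}+O(\kappa)\Big)v_0^2+\tilde\kappa|v'|^2+\frac{\tilde\kappa}{VH}\,v(v_0+\eps\beta v)\\
+O(\eps)\big(|\p v|^2+|v||\p v|\big)+O(\eps^{3/2})v^2+O(|b|)\big(|\p v|+|v|+|b|\big).
\end{multline*}

We integrate against $Wt^d\rho jJ\,d\sigma\,d\tau$, where $\rho jJ=\rho_VH+O(\eps)$. Up to errors of the types displayed, the third term becomes
\[
\eps\kappa\iint Wt^d\Big(\frac{\rho_V}V\Big)^2\big(\tfrac12D(v^2)+\beta v^2\big)\,d\sigma\,d\tau .
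\]
By \eqref{var} and the definition of $\beta$, this equals
\begin{equation}\label{bd}
\frac{\eps\kappa}2\int_{\tau=\tau_*}Wt^d\Big(\frac{\rho_V}V\Big)^2v^2\,d\sigma
+\frac{\eps\kappa}2\iint Wt^d\Big(\frac{\rho_V}V\Big)^2(\mu+V\tr S)\,v^2\,d\sigma\,d\tau .
\end{equation}
Our choice of $\tau_1$ and $\mu_1$ ensures $\mu+V\tr S\ge1$.

Note that $\eps|v||\p v|\le\eps^{1/2}(\eps v^2+|\p v|^2)$. Take $\kappa$ small and $\eps^{1/2}\ll\kappa$, and use \eqref{vz}. The flux through the shock is then at least the first integral in \eqref{bd} plus
\[
\iint Wt^d\Big(c_1\kappa\big(|\p v|^2+\eps v^2\big)-\frac C{\eps\kappa}b^2\Big)\,d\sigma\,d\tau .
\]

\smallskip
\textbf{4.} \emph{Conclusion.} We use the elementary inequality
\begin{equation}\label{poin}
\int_0^1v^2\,dz\le2v^2|_{z=1}+2\int_0^1v_z^2\,dz .
\end{equation}
On $\tau=\tau_*$,
\[
\frac{\mathcal J(d\tau)}{\eps W}=\frac12\Big(\frac{v_0^2}{c_V^2}+|v'|^2+\frac{v_z^2}{H^2}\Big)+O(\kappa)\big(|\p v|^2+|v||\p v|\big).
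\]
By \eqref{poin}, the flux through $\tau=\tau_*$ and the first integral in \eqref{bd} have a nonnegative sum when $\kappa$ is small. If $\mu_1\kappa$ is small, \eqref{poin} also absorbs the last term of \eqref{K} and controls $\eps\kappa v^2$ in the interior.

Now integrate \eqref{id} over $\tau\le\tau_*$. The measure $t^dd\sigma$ is comparable to $(1+t)^d$ times the round measure, and $\p v=t(\p\psi+O(\eps)\psi)$. This gives \eqref{E}.
\end{proof}

\subsection{Higher derivatives and solvability}

Take $\mu_2=2$ and an integer $M\ge\mu_1+s$. Define
\[
\nn f_k=\sup_{\tau_*}\ \theta(\tau_*)^{-M}\Big(\int_{\tau_*-1}^{\tau_*}\|f\|_k^2\,d\tau\Big)^{1/2},
\]
and define $\nn f_{\sh}$ in the same way from $|f|_{\sh}$. The growth of $\omega$ at both ends gives
\begin{equation}\label{sum}
I(\theta^{2M})\le C\,\omega(\tau_*)\,\theta(\tau_*)^{2M}.
\end{equation}
Apply the Sobolev inequality on cells of size $\eps$ in $\tau$ and $\eps\theta$ in $y$. For $k>(n+1)/2$ it gives
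\begin{equation}\label{sob}
|f|\le C\eps^{-n/2}\theta^{M-d/2}\nn f_k,\qquad
\nn{f_1f_2}_k\le C\eps^{-n/2}\nn{f_1}_k\nn{f_2}_k .
\end{equation}
The usual composition and commutator estimates hold with the same factor $\eps^{-n/2}$.

Boundary data $b$ will be given as functions on all of $\mathcal C$. Set
\begin{align*}
\|\psi\|_{\mathcal X_k}&=\nn\psi_{k+1}+\sum_{i\le k}\nn{\p T^i\psi}_{\sh},\\
\|(f,b)\|_{\mathcal Y_k}&=\nn f_k+\nn b_k+\sum_{i\le k}\nn{T^ib}_{\sh}.
\end{align*}

\begin{proposition}\label{high}
Let $p=s+n+2$. The numbers $\tau_1,\mu_1$ can be chosen so that the following holds for small $\eps$. Let $h$ be smooth, with $\nn h_s\le\eps^p$ and $h(dz,\cdot)\parallel\p_z$ on $z=0$. Let $f,b$ be smooth and vanish for $\tau\le\tau_-$. Then the problem
\begin{equation}\label{lp}
L_h\psi=f,\qquad \fB\psi=b\ \text{ on }z=1,\qquad \psi_z=0\ \text{ on }z=0
\end{equation}
has a unique smooth solution that vanishes for $\tau\le\tau_-$. It satisfies
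\begin{equation}\label{tame}
\|\psi\|_{\mathcal X_k}\le\eps^{-p}\|(f,b)\|_{\mathcal Y_k}\qquad\text{for }k=0\text{ and }k=s .
\end{equation}
The threshold for $\eps$ does not depend on $\tau_-$.
\end{proposition}

\begin{proof}
\textbf{1.} \emph{Existence.} We use the following theorem of Ikawa \cite{I}. Consider a second order hyperbolic operator with smooth coefficients on a cylinder with smooth compact boundary. Assume that the time slices are spacelike and that $\p_\tau$ is timelike. Let the boundary operator be the outward space-time conormal derivative plus $\sigma_1\p_\tau+\sigma_2$, with $\sigma_1,\sigma_2$ smooth and $\sigma_1\ge0$. Then smooth data that vanish in the past give a smooth solution that vanishes in the past. Smooth boundary data are reduced to zero by lifting. Two boundary components are handled by finite propagation speed.

By \eqref{sob}, $h$ satisfies \eqref{h}. On $z=0$, $\p_z$ is conormal for $G+h$. On $z=1$, $\fB$ is the sum of a positive multiple of the conormal derivative, a term of order zero, and a tangent field $(VH)^{-1}\eps D+O(\eps)\p$. This field is timelike and future directed. Extend it independently of $z$, and use its flow lines as time lines. Then \eqref{lp} has the form required by Ikawa's theorem. Uniqueness follows from \eqref{E}.

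\smallskip
\textbf{2.} \emph{Elliptic estimate.} Delete from $L$ and $\fB$ all terms that contain $T$. By \eqref{X} and \eqref{G}, what remains is a uniformly elliptic operator with a uniformly oblique boundary condition. After dilating $y$ by $(\eps\theta)^{-1}$, all coefficients have bounded derivatives.

Apply the local $L^2$ estimates of \cite{ADN} to $T^i\psi$, successively for $i=k-1,\dots,0$, and sum over cells. Commutators contribute only derivatives of order at most $k$. Thus, for $1\le k\le s$,
\begin{equation}\label{ell}
\|\psi\|_{k+1}\le C_s\big(\|\p T^k\psi\|+\|\psi\|_k+\|L\psi\|_{k-1}+\|b\|_k\big).
\end{equation}
The constant $C_s$ does not depend on $\tau_1,\mu_1,M,\eps$.

\smallskip
\textbf{3.} \emph{Commutation with $T$.} Put $f_k=T^kf-[T^k,h\cdot\p^2]\psi$, and set
\begin{align*}
\mathcal D&=\sum_{k\le s}\big(\|f_k\|+|T^kb|_{\sh}\big)+\|L\psi\|_{s-1}+\|b\|_s,\\
E_k&=\|\psi\|_{k+1}+\sum_{i\le k}|\p T^i\psi|_{\sh}.
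\end{align*}
For $1\le k\le s$, the function $T^k\psi$ satisfies the Neumann condition on $z=0$, and
\[
L_hT^k\psi=f_k-[T^k,L]\psi,\qquad |\fB T^k\psi|_{\sh}\le C(\mathcal D+E_{k-1}).
\]
Modulo operators of order $k$ with bounded coefficients, $[T^k,L]$ equals $k\eps(\cL_{\p_\tau}G)\cdot\p^2T^{k-1}$. By \eqref{kill} and \eqref{ell},
\[
\|L_hT^k\psi\|\le C_s'\,\eps\big(\delta(\tau)+\eps^{\alpha/2}\big)\|\p T^k\psi\|+C(\mathcal D+E_{k-1}).
\]

Choose $\tau_1$ so that $C_0C_s'\delta(\tau)\le1/2$ for $\tau\ge\tau_1$. Choose $\mu_1\ge4C_0C_s'\sup\delta$. When \eqref{E} is applied to $T^k\psi$, the first term above is then absorbed by $\eps\mu\|\p T^k\psi\|^2$. Using \eqref{ell} once more, we find
\[
I(E_k^2)\le C\eps^{-2}I(\mathcal D^2+E_{k-1}^2).
\]
Moreover, \eqref{E} gives $I(E_0^2)\le C\eps^{-2}I(\|f\|^2+|b|_{\sh}^2)$. By \eqref{sum}, this last inequality implies \eqref{tame} for $k=0$. Induction gives
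\[
I(E_s^2)\le C\eps^{-2s-2}I(\mathcal D^2).
\]

\smallskip
\textbf{4.} \emph{The terms containing $h$.} We have $L\psi=f-h\cdot\p^2\psi$. The commutator in $f_k$ contains at most $s$ derivatives of $h$ and $s+1$ derivatives of $\psi$, and at most $s+2$ in total. Since $s-1>(n+1)/2$, \eqref{sum} and \eqref{sob} yield
\[
\|\psi\|_{\mathcal X_s}\le C\eps^{-s-1}\Big(\|(f,b)\|_{\mathcal Y_s}+\eps^{-n/2}\nn h_s\nn\psi_{s+1}\Big).
\]
This inequality also holds with all norms restricted to $\tau\le\tau_*$. The restricted norms of $\psi$ are finite, so the last term can be absorbed. Letting $\tau_*\to\infty$ proves \eqref{tame} for $k=s$.
\end{proof}

\section{The free boundary problem for all time (Problem \ref{fixed})}\label{s6}

\begin{proof}[Proof of Theorem \ref{mainu}(a)]
\textbf{1.} \emph{The equation for the remainder.} We look for $u=\bar u+\psi/\lambda$. Multiply $\cE(u)$ and $\cB(u)$ by $-\eps/(\rho jJ)$, evaluated at $\bar u$. By Lemma \ref{lin}, Problem \ref{fixed} becomes
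\begin{equation}\label{nl}
\begin{split}
L_{h(\psi)}\psi&=f^0+f(\psi)\quad\text{in }\mathcal C,\\
\fB\psi&=b^0+b(\psi)\quad\text{on }z=1,\qquad \psi_z=0\quad\text{on }z=0 .
\end{split}
\end{equation}
Here $f^0,b^0\in\theta^M\cS^\infty$. The functions $h,f,b$ are smooth in $(\psi,\p\psi)$ near zero, with uniformly bounded layer derivatives, and they vanish at $\psi=0$. The linear parts of $f$ and $b$ have coefficients in $\cS^\infty$, because they contain the factor $\cE(\bar u)$ or its $z$-derivative.

By Lemma \ref{lin}, $G+h(\psi)$ is a scalar multiple of the tensor $G$ belonging to $u$. Hence $h(\psi)(dz,\cdot)\parallel\p_z$ on $z=0$ whenever $\psi_z=0$ there.

Suppose that $\|\psi\|_{\mathcal X_s}\le\eps^{2p}$. Then \eqref{sob} gives
\begin{equation}\label{quad}
\nn{h(\psi)}_s\le C\eps^{2p},\qquad
\|(f(\psi),b(\psi))\|_{\mathcal Y_s}\le C\eps^{4p-n/2}.
\end{equation}
Only the traces $T^ib(\psi)$ need comment. Their top order part is $O(\eps^{2p-n/2})\,\p T^i\psi$, and the trace of $\p T^i\psi$ is included in $\mathcal X_s$. The other terms involve at most $s$ derivatives of $\psi$. They are estimated by $|\cdot|_{\sh}\le C\|\cdot\|_1$.

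\smallskip
\textbf{2.} \emph{The cut-off problem.} Fix $\tau_-<0$, and multiply $f^0$ and $b^0$ by $1-\chi(\tau-\tau_-)$. The resulting data vanish for $\tau\le\tau_-$. Their $\mathcal Y_s$ norm is $O(\eps^a)$ for every $a$, uniformly in $\tau_-$.

Start from $\psi_0=0$. Let $\psi_{i+1}$ solve \eqref{lp}, with $h=h(\psi_i)$ and with the cut-off right-hand sides of \eqref{nl} evaluated at $\psi_i$. By Proposition \ref{high} and \eqref{quad}, all iterates are smooth, vanish for $\tau\le\tau_-$, and satisfy
\[
\|\psi_i\|_{\mathcal X_s}\le\eps^{2p}.
\]

The difference $\psi_{i+1}-\psi_i$ solves \eqref{lp} with $h=h(\psi_i)$ and with the data
\[
f(\psi_i)-f(\psi_{i-1})-\big(h(\psi_i)-h(\psi_{i-1})\big)\cdot\p^2\psi_i,\qquad b(\psi_i)-b(\psi_{i-1}).
\]
By \eqref{sob}, their $\mathcal Y_0$ norm is at most $C\eps^{2p-n/2}\|\psi_i-\psi_{i-1}\|_{\mathcal X_0}$. So \eqref{tame} shows that the iteration contracts in $\mathcal X_0$. By interpolation, the iterates converge locally in $C^2$ to a solution of the cut-off problem, and this solution satisfies $\nn\psi_{s+1}\le\eps^{2p}$.

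\smallskip
\textbf{3.} \emph{Removing the cut-off.} The bound does not depend on $\tau_-$. Let $\tau_-\to-\infty$ along a subsequence for which the solutions converge locally in $C^2$. The limit solves \eqref{nl} for all $\tau\in\R$. By \eqref{sob},
\begin{equation}\label{pt}
|\p^\beta\psi|\le C\eps^{2p-n/2}\theta^{M-d/2}\qquad(|\beta|\le N+1).
\end{equation}
Since $M>N+1+d/2$, the derivatives of $\psi$ in $(t,y,z)$ up to order $N+1$ tend to zero as $t\to0$. Thus $u\in C^{N+1}(\mathcal C)$. The estimates in (a) follow from \eqref{pt}, \eqref{prof} and Lemma \ref{me}.
\end{proof}

\section{Self-similar limit (Proof of Theorem \ref{mainu}(b))}\label{s7}

Fix $\eps<\eps_0$. Constants in this section may depend on $\eps$, except in the terms written $O(\eps^p)$. By \eqref{pt}, the derivatives of $u$ in $(\tau,y,z)$ up to order $N+1$ are bounded for $\tau\ge0$.

Differentiate Problem \ref{fixed} with respect to $\tau$. The explicit dependence on $\tau$ is through $g,S,X,V$, so ($P_2$) gives
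\[
\cE'(u)\p_\tau u=O(t^{-\sigma}),\qquad \cB'(u)\p_\tau u=O(t^{-\sigma})\qquad(\tau\ge0).
\]
Put $\Psi=(1-\chi(\tau))\lambda\,\p_\tau u$. This function is $C^2$, vanishes for $\tau\le0$, and has $\Psi_z=0$ on $z=0$. Linearizing \eqref{nl} at $\psi$ and using \eqref{pt}, we obtain, for $\tau\ge0$,
\[
|L_{h(\psi)}\Psi|+|\fB\Psi|\le O(\eps^p)\big(|\Psi|+|\p\Psi|\big)+Ct^{-\sigma},
\]
where the term $\fB\Psi$ is present only on $z=1$.

Apply Proposition \ref{basic} with $\mu_2=n+1-\sigma$. Then $\omega$ is comparable to $t^\sigma$ for large $t$, and $\int_0^\infty\omega t^{-2\sigma}d\tau<\infty$. The terms containing $O(\eps^p)$ are absorbed by the left side of \eqref{E}, with the help of the trace inequality. Letting $\tau_*\to\infty$, we find
\[
\int_0^\infty e^{\sigma\tau}\|\p_\tau u\|^2\,d\tau<\infty .
\]
By the Cauchy--Schwarz inequality, $u(\tau)$ converges in $L^2$ to a limit $u_\infty$, and
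\[
\|u(\tau)-u_\infty\|\le Ce^{-\sigma\tau/2}.
\]
Interpolate this with the $C^{N+1}$ bound on the slabs $[\tau,\tau+1]\times\Sp\times[0,1]$. We obtain convergence in $C^N$ at a rate $t^{-\sigma'}$ for some $\sigma'>0$. This proves Theorem \ref{mainu}(b), and with it Theorem \ref{main}. \qed

\end{document}
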